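\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\title{A short proof of a bound on the acyclic edge chromatic index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fialho, de Lima and Procacci showed that a graph with maximum degree $\Delta\ge2$ has an acyclic edge coloring with at most $3.569(\Delta-1)$ colors. We give a short, deterministic and self-contained proof, which lowers the constant to $2+\sqrt2<3.415$. The proof adds one vertex at a time and never recolors an edge.
\end{abstract}

\section{Introduction}

Graphs in this note are finite and simple, and $[N]=\{1,\dots,N\}$. An edge coloring is \emph{acyclic} when it is proper and no cycle carries only two colors. We write $a'(G)$ for the least number of colors in an acyclic edge coloring of $G$, and $\Delta\ge2$ for the maximum degree. A conjecture of Fiam\v{c}ik \cite{Fi} and of Alon, Sudakov and Zaks \cite{ASZ} asserts that $a'(G)\le\Delta+2$.

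The Lov\'asz local lemma gave the successive upper bounds $64\Delta$ \cite{AMR}, $16\Delta$ \cite{MR} and $9.62\Delta$ \cite{NPS}. Esperet and Parreau \cite{EP} reached $4(\Delta-1)$ by entropy compression, and Bernshteyn \cite{Be} derived the same bound from his local cut lemma. Going below the constant $4$ took more machinery. Giotis et al.\ \cite{GKPT} obtained $\lceil3.74(\Delta-1)\rceil+1$, and Fialho, de Lima and Procacci \cite{FLP} refined their method to get
\begin{equation}\label{flp}
a'(G)\le3.569(\Delta-1).
\end{equation}
A recent preprint of Kirousis, Livieratos and Singh \cite{KLS} refines it again, to $\lceil3.142(\Delta-1)\rceil+1$.\footnote{The bound $2\Delta-1$ was announced in \cite{KL}, but the later paper \cite{KLS} lists (\ref{flp}) as the best previous bound.} Each of these three proofs runs a randomized recoloring algorithm, encodes its executions by forests, couples it with a validation algorithm, and counts the forests by analytic combinatorics.

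The purpose of this note is to prove (\ref{flp}) without those ingredients. We show that, with $\lfloor(2+\sqrt2)(\Delta-1)\rfloor$ colors, \emph{every} acyclic edge coloring of $G-v$ extends to $G$. The constant is smaller than that of \cite{FLP}, though larger than that of \cite{KLS}. An extension is an independent transversal of an auxiliary graph, which has few edges because a maximal bichromatic path is determined by its first two edges (Section \ref{conf}). In particular, the lengths of the cycles play no role. The transversal is then found by an induction (Section \ref{chains}) and a parity count (Section \ref{trans}). These two steps follow the homological method of Aharoni and Haxell \cite{AH} and Meshulam \cite{Me1,Me2}. We write them out in full, using only sums modulo $2$.

\section{The conflict graph}\label{conf}

Put $D=\Delta-1\ge1$ and $N=D+s$, where the positive integer $s$ will be chosen in Section \ref{bound}. Let $G$ have maximum degree at most $\Delta$, and let $v$ be a vertex with neighbors $u_1,\dots,u_n$, so that $n\le D+1$. Fix an acyclic edge coloring of $G-v$ with colors in $[N]$. A color is \emph{present} at a vertex if it is used on an edge of $G-v$ at that vertex, and \emph{missing} otherwise.

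At most $D$ colors are present at $u_i$, so we may choose a set $L_i$ of exactly $s$ colors missing at $u_i$. Let $V_i=\{i\}\times L_i$. The pair $(i,a)$ stands for giving the color $a$ to the edge $vu_i$, and we call $a$ its color.

\begin{defi}
The \emph{conflict graph} $\Gamma$ has vertex set $V_1\cup\dots\cup V_n$. Its edges join the pairs $(i,a)$, $(j,b)$ with $i\ne j$ for which either
\begin{enumerate}
\item $a=b$, or
\item $a\ne b$ and $G-v$ has a path from $u_i$ to $u_j$ whose colors alternate between $b$ and $a$, starting with $b$ and ending with $a$.
\end{enumerate}
Edges of the second kind are called \emph{links}, and $d(x)$ is the number of links at the vertex $x$. An \emph{independent transversal} is an independent set of $\Gamma$ with exactly one vertex in each $V_i$.
\end{defi}

\begin{lem}\label{extend}
If $\Gamma$ has an independent transversal, then the coloring of $G-v$ extends to an acyclic edge coloring of $G$ with colors in $[N]$.
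\end{lem}

\begin{proof}
For each $(i,a)$ in the transversal, give $vu_i$ the color $a$. The coloring is proper, since $a$ is missing at $u_i$ and the chosen colors are distinct. A bichromatic cycle would have to use two edges $vu_i$ and $vu_j$, say with colors $a$ and $b$. The rest of the cycle would then give a link between $(i,a)$ and $(j,b)$.
\end{proof}

The next lemma contains all that we need to know about $\Gamma$.

\begin{lem}\label{sparse}
The conflict graph has the following properties.
\begin{enumerate}
\item[\rm a)] $\sum_{x\in V_i}d(x)\le D^2$ for every $i$.
\item[\rm b)] For every vertex $y$, at most $2D$ vertices (including $y$) have the color of $y$ or are linked to $y$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that a path $P$ gives a link between $(i,a)$ and $(j,b)$. The coloring is proper, $a$ is missing at $u_i$ and $b$ is missing at $u_j$. So $P$ is the whole component of $u_i$ in the subgraph formed by the edges colored $a$ or $b$. Hence $i$, $a$ and $b$ determine $j$.

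a) The first two edges of $P$ have colors $b$ and $a$, so for fixed $i$ they determine the link. There are at most $D$ choices for the first edge, and then at most $D$ for the second.

b) Let $y=(i,a)$. If $y$ has no link, the number in question is at most $n\le D+1\le2D$. Suppose that $y$ is linked to some $(j,b)$. Then $a$ is present at $u_j$, so at most $n-1\le D$ vertices have color $a$. Also $d(y)\le D$, because a link at $y$ is determined by the color of its other end, and that color is present at $u_i$.
\end{proof}

\begin{rema}
Encoding colorings as independent transversals is standard, see \cite{Ha}. So is the uniqueness of maximal bichromatic paths, which underlies the critical paths of \cite{BC} and is used for cycles in \cite{GKPT,FLP}.
\end{rema}

\section{Chains}\label{chains}

We compute with polynomials over $\mathbb F_2$ whose commuting variables are the vertices of $\Gamma$, subject to $x^2=0$ for every vertex $x$. A set of vertices is identified with the product of its elements, and the empty set with $1$. Every polynomial is thus, in a unique way, a sum of distinct sets. Define a linear map $\partial$ by $\partial S=\sum_{x\in S}(S\setminus\{x\})$, so that $\partial1=0$. For every polynomial $f$ and every vertex $x$,
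\begin{equation}\label{rule}
\partial(xf)=f+x\,\partial f.
\end{equation}
Indeed, let $f$ be a set $S$. If $x\notin S$, this is the definition of $\partial$. If $x\in S$, the left side is $0$ and the right side is $S+S=0$.

\begin{defi}
Let $H$ be a subgraph of $\Gamma$, not necessarily induced. A \emph{$k$-chain} of $H$ is a sum, possibly zero, of independent $k$-element sets of $H$. Writing $d_H(x)$ for the number of links of $H$ at $x$, we define the \emph{weight} of $H$ as
\[
w(H)=\sum_{x\in V(H)}\frac1{2D+d_H(x)}.
\]
\end{defi}

\begin{lem}\label{fill}
Let $k\ge0$ be an integer and let $H$ be a subgraph of $\Gamma$ with $w(H)>k$. If $z$ is a $k$-chain of $H$ with $\partial z=0$, then $z=\partial c$ for some $(k+1)$-chain $c$ of $H$.
\end{lem}

\begin{proof}
We use induction on the number of edges of $H$, for all $k$ at once. Since $w(H)>0$, the graph $H$ has a vertex. If $x$ is an isolated vertex, or if $k=0$ and $x$ is any vertex, then $xz$ is a $(k+1)$-chain of $H$ and $\partial(xz)=z$ by (\ref{rule}). We may therefore assume that $k\ge1$ and that no vertex is isolated.

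Choose $x$ with $d_H(x)=\delta$ as small as possible. Choose a neighbor $y$ of $x$ in $H$, taking one with the color of $x$ if there is one. Let $R$ be the set of vertices adjacent in $H$ to $x$ or to $y$, and note that $x,y\in R$. By the choice of $y$, every vertex of $R$ is linked to $x$ in $H$, or is linked to $y$, or has the color of $y$. So $|R|\le\delta+2D$ by Lemma \ref{sparse}\,b). Each vertex contributes at most $1/(2D+\delta)$ to $w(H)$, hence $R$ contributes at most $1$. Deleting edges or vertices never lowers the contribution of a remaining vertex, and so
\[
w(H-xy)>k,\qquad w(H-R)>k-1,
\]
where $H-xy$ is $H$ without the edge $xy$. Both graphs have fewer edges than $H$.

By induction, $z=\partial c'$ for a $(k+1)$-chain $c'$ of $H-xy$. An independent set of $H-xy$ either is independent in $H$, or consists of $x$, $y$ and an independent set of $H-R$. Thus $c'=c_0+xy\,c_1$, where $c_0$ is a $(k+1)$-chain of $H$ and $c_1$ is a $(k-1)$-chain of $H-R$. By (\ref{rule}),
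\[
z=\partial c_0+(x+y)\,c_1+xy\,\partial c_1.
\]
No set in $z$, $\partial c_0$ or $(x+y)c_1$ contains both $x$ and $y$, so $xy\,\partial c_1=0$. As $c_1$ involves neither $x$ nor $y$, this means that $\partial c_1=0$. By induction again, $c_1=\partial c_2$ for a $k$-chain $c_2$ of $H-R$. Now $c=c_0+(x+y)c_2$ is a $(k+1)$-chain of $H$, and (\ref{rule}) gives $\partial c=\partial c_0+(x+y)c_1=z$.
\end{proof}

\begin{rema}
The passage from $H$ to $H-xy$ and $H-R$ is due to Meshulam \cite{Me2}. Haxell and Wdowinski \cite{HW} use it to find independent transversals under joint bounds on the maximum and the average degree, and the choice of a vertex of minimum degree also appears in their paper. Our weight is modeled on the Caro--Wei bound \cite{Ca,We}. What is specific to $\Gamma$ is that the weight counts only links, and that $y$ is chosen so that only one color class has to be paid for.
\end{rema}

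\section{Independent transversals}\label{trans}

For $I\subseteq[n]$, let $\Gamma_I$ be the subgraph of $\Gamma$ induced by $\bigcup_{i\in I}V_i$. An \emph{$I$-transversal} is a set of vertices of $\Gamma_I$ with exactly one element in each $V_i$, $i\in I$. We write $I-i$ for $I\setminus\{i\}$. The next lemma is an instance of the topological Hall theorem \cite{AH,Me1,Me2}, and its proof is the parity count familiar from Sperner's lemma.

\begin{lem}\label{hall}
If $w(\Gamma_I)>|I|-1$ for every nonempty $I\subseteq[n]$, then $\Gamma$ has an independent transversal.
\end{lem}

\begin{proof}
Starting with $c_\emptyset=1$, we construct for each $I\subseteq[n]$, in order of size, an $|I|$-chain $c_I$ of $\Gamma_I$ such that
\begin{equation}\label{bd}
\partial c_I=\sum_{i\in I}c_{I-i}.
\end{equation}
For $I\ne\emptyset$, the right side is an $(|I|-1)$-chain of $\Gamma_I$. Its image under $\partial$ is $\sum_{i\in I}\sum_{j\in I-i}c_{I-i-j}$, which is $0$ because each term occurs twice. So Lemma \ref{fill} provides $c_I$.

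Let $p_I$ be the number of $I$-transversals among the sets of $c_I$. Fix $j\in I$ and count the $(I-j)$-transversals on both sides of (\ref{bd}), modulo $2$. On the right they occur only in $c_{I-j}$, since $c_{I-i}$ avoids $V_i$. So the count is $p_{I-j}$. On the left, a set $S$ of $c_I$ contributes only if it consists of an $(I-j)$-transversal and one more vertex. If that vertex is in $V_j$, then $S$ is an $I$-transversal and contributes $1$. Otherwise $S$ has two vertices in the same $V_i$, either of which may be removed, and it contributes $2$. Hence $p_I\equiv p_{I-j}\pmod2$.

Since $p_\emptyset=1$, the number $p_{[n]}$ is odd. Thus some set of $c_{[n]}$ is an $[n]$-transversal, and all sets of $c_{[n]}$ are independent.
\end{proof}

\section{The bound for acyclic coloring}\label{bound}

It remains to choose $s$.

\begin{theo}
Every graph $G$ with maximum degree at most $\Delta$, where $\Delta\ge2$, satisfies
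\[
a'(G)\le(2+\sqrt2)(\Delta-1)<3.569(\Delta-1).
\]
\end{theo}

\begin{proof}
Let $t=\lfloor\sqrt2\,D\rfloor$ and $s=D+t$, so that $N=2D+t\le(2+\sqrt2)D$. The integer $(t+1)^2$ exceeds $2D^2$, so $t^2-2D^2\ge-2t$. Therefore
\begin{equation}\label{num}
(D+1)s^2-D(2Ds+D^2)=s^2+D(t^2-2D^2)\ge s^2-2Dt=D^2+t^2>0.
\end{equation}

We show that $N$ colors suffice by induction on the number of vertices, with $\Delta$ fixed. If $G$ has no edges there is nothing to prove. Otherwise take a vertex $v$ of positive degree, color $G-v$ by induction, and form the conflict graph $\Gamma$. For each $i$, the Cauchy--Schwarz inequality, Lemma \ref{sparse}\,a) and (\ref{num}) give
\[
\sum_{x\in V_i}\frac1{2D+d(x)}\ \ge\ \frac{s^2}{2Ds+D^2}\ >\ \frac D{D+1}.
\]
Let $I\subseteq[n]$ be nonempty. Since $d_{\Gamma_I}(x)\le d(x)$ and $|I|\le D+1$, we get
\[
w(\Gamma_I)>\frac{D\,|I|}{D+1}\ge|I|-1.
\]
By Lemma \ref{hall}, $\Gamma$ has an independent transversal, and by Lemma \ref{extend} the coloring extends to $G$.
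\end{proof}

\begin{rema}
The same proof works when each edge must take its color from its own list of $N$ colors: choose $L_i$ inside the list of $vu_i$.
\end{rema}

\end{document}
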